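\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntt}[thm]{}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\rightsquigarrow}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
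\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}

\title[Isotropy of exceptional groups]{Isotropy of exceptional groups
and generic index reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Karpenko's isotropy theorem from algebras with involution to all
exceptional groups in characteristic zero. In particular, a group of type
$\E_7$ that becomes isotropic when the index of its Tits algebra is
generically reduced to $2$ is isotropic over an extension of odd degree.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A semisimple algebraic group is easier to study when its Tits algebras have
small index. The index can always be lowered, by extending scalars to the
function field of a generalized Severi--Brauer variety. One then needs to know
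what is lost along the way, and the first question is the \emph{isotropy
problem}: does an anisotropic group stay anisotropic?

For the classical groups this is a question about a central simple algebra $A$
with involution $\sigma$. In characteristic different from $2$ it has been
answered up to extensions of odd degree.
\begin{itemize}
\item Parimala, Sridharan and Suresh \cite{PSS} showed that an anisotropic
orthogonal involution on an algebra of index $2$ stays anisotropic when $A$ is
split generically.
\item For orthogonal $\sigma$ and arbitrary index, Karpenko proved that generic
splitting preserves non-hyperbolicity \cite{Ka10a}. His isotropy theorem
\cite{Ka13a} says that if $\sigma$ becomes isotropic, then it is isotropic over
an odd-degree extension of the base field.
\item Tignol, in an appendix to \cite{Ka13a}, deduced the symplectic case, where
the index has to be lowered to $2$ instead of $1$; see also \cite{BDQ}.
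\item The unitary case is due to Karpenko and Zhykhovich \cite{KZ}.
\end{itemize}

The exceptional groups that can have nontrivial Tits algebras are those of
type $\E_6$, $\E_7$ and trialitarian $\D_4$. Garibaldi, Petrov and Semenov
treated type $\E_6$ in \cite[\S10]{GPS}. They also obtained an analogue of the
hyperbolicity theorem for $\E_7$: an anisotropic group that becomes
\emph{split} under generic splitting of its Tits algebra has Tits algebra of
index $2$. Further work on the motives of $\E_7$-varieties can be found in
\cite{He} and \cite{GHZ}. To our knowledge, the isotropy problem has remained
open for type $\E_7$ and for trialitarian groups. We solve it here in
characteristic zero, in the same sense as for the classical groups.

\subsection*{Results}
Let $p$ be a prime. Call a semisimple group \emph{$p$-isotropic} if it is
isotropic over some finite field extension of degree prime to $p$. Its
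\emph{Tits $p$-index} is its Tits index over a maximal algebraic extension of
degree prime to $p$. We write $\SB_r(A)$ for the variety of right ideals of
reduced dimension $r$ in a central simple algebra $A$.

\begin{thm}\label{main.E7}
Let $G$ be a group of type $\E_7$ over a field $k$ of characteristic $0$, with
Tits algebra $A$. Then $G$ has the same Tits $2$-index over $k(\SB_2(A))$ as
over $k$.
\end{thm}

For example, a group whose Tits algebra has index $8$ is always anisotropic
over $k(\SB_2(A))$. As in the symplectic case, $\SB_2$ cannot be replaced by
$\SB_1$: the compact real form of $\E_7$ is split by the function field of the
real conic without points.

Now let $G$ be absolutely simple of type $\E_7$, $\E_6$ or trialitarian $\D_4$.
Let $A$ be the Tits algebra of a minuscule representation, of degree $56$, $27$
or $8$ respectively. Its center $K$ is a field of degree at most $3$ over $k$.
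Put $p=3$ for type $\E_6$ and $p=2$ otherwise, and write $R_{K/k}$ for the Weil
restriction.

\begin{thm}\label{main.all}
Assume that $k$ has characteristic $0$. If $G$ is $p$-isotropic over the
function field of $R_{K/k}\SB_p(A)$, then $G$ is $p$-isotropic over $k$.
\end{thm}

Equivalently, if $G$ is $p$-isotropic over every field that lowers the index of
$A$ to a divisor of $p$, then it is $p$-isotropic. The case of $\E_6$ is a
restatement of results of \cite{GPS} and is included for completeness.

\subsection*{Method}
The outline of the proof is that of Karpenko's hyperbolicity theorem
\cite{Ka10a}. Given a counterexample, one takes a flag variety $X$ of the group,
decomposes its motive over $k(X)$, and descends all summands that are not Tate
motives to $k$. What remains is a motive of rank two, whose dimension is
forbidden by a theorem of Rost. This outline was applied to the
$33$-dimensional $\E_7$-variety in \cite[Th.~10.18]{GPS}, for groups with
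trivial Tits algebra.

The difficulty is in the descent. In both of those arguments the summands are
known explicitly over $k$, and one checks that they stay indecomposable over
$k(X)$. We have no such description, and we avoid the need for one. Descent
only requires that certain flag varieties $Z$ gain no numerically nontrivial
cycles over $k(X)$. In a counterexample, any such cycle would also appear over
$k(\SB_2(A))$. We show in Section~\ref{sec.cycles} that the cycles gained over
this field are generated by a single Chern class, and in
Section~\ref{sec.E7} that this class is numerically equivalent to one defined
over $k$.

\subsection*{Scope}
The proof of Theorem~\ref{main.E7} uses neither the classical isotropy theorems
nor machine computation. The trialitarian case of Theorem~\ref{main.all} does
use \cite{Ka13a}. The hypothesis on the characteristic comes from
Proposition~\ref{binary}. We do not know whether the extensions of odd degree
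can be removed; that question is open for involutions as well, see \cite{No}.

\section{Background on flag varieties and motives}\label{sec.back}

All fields have characteristic $0$. General references are \cite{KMRT} for
algebraic groups and \cite{EKM} for Chow motives and quadratic forms.

\subsection*{Flag varieties}

\begin{ntt}
By a \emph{flag variety} we mean a projective homogeneous variety under a
semisimple group $G$ that becomes of inner type over an extension of degree at
most $2$. Let $\Delta$ be the set of simple roots, numbered as in Bourbaki. For
a Galois-stable subset $S\subseteq\Delta$, the flag variety $X_S$ has a rational
point exactly when the vertices in $S$ are circled in the Tits index. Thus
$X_\Delta$ is the variety of Borel subgroups. We write $I(G)\subseteq\Delta$ for
the set of circled vertices in the Tits $2$-index.
\end{ntt}

\begin{ntt}
A variety is \emph{$2$-isotropic} if it has a closed point of odd degree. For
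smooth projective varieties $Z$ and $X$ with $Z$ irreducible, we write
$Z\dom X$ if $X_{k(Z)}$ is $2$-isotropic. There is then a correspondence of odd
multiplicity from $Z$ to $X$, so $X$ is $2$-isotropic over every field over
which $Z$ is. In particular, the relation is transitive. We call $Z$ and $X$
\emph{equivalent} if $Z\dom X\dom Z$.
\end{ntt}

\subsection*{Motives}

\begin{ntt}
We put $\Ch=\CH/2$ and use covariant Chow motives $\M(X)$ with coefficients in
$\ff$. A bar denotes extension of scalars to an algebraically closed field. For
a flag variety $X$, the motive $\M(\overline X)$ is a sum of Tate motives
$\ff(i)$. A class in $\Ch(\overline X)$ is \emph{rational over $L$} if it comes
from $\Ch(X_L)$.

A summand $\ff(i)$ of the motive of a smooth projective variety $X$ amounts to
cycles $a\in\Ch_i(X)$ and $b\in\Ch^i(X)$ with $\deg(ab)=1$. Hence it can exist
only if $X$ is $2$-isotropic.
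\end{ntt}

\begin{ntt}\label{KS}
Summands of motives of flag varieties satisfy the Krull--Schmidt theorem, and
an endomorphism of an indecomposable summand is either nilpotent or invertible
\cite{CM}, \cite[\S2]{Ka13b}.

The \emph{upper motive} $\U(X)$ is the indecomposable summand of $\M(X)$ that
contains $\ff(0)$ over the algebraic closure. Its \emph{dimension} is the
largest $i$ such that it contains $\ff(i)$ there. Equivalent varieties have
isomorphic upper motives \cite[Cor.~2.15]{Ka13b}, and $\U(X)\simeq\ff(0)$ if $X$
is $2$-isotropic.
\end{ntt}

\begin{prop}[Karpenko, {\cite[Th.~3.5]{Ka13b}, \cite{Ka10b}}]\label{upper}
Every indecomposable summand of the motive of a flag variety of $G$ is
isomorphic to $\U(Z)(i)$ for some $i$, where $Z$ is a flag variety of $G$ or of
$G_K$. Here $K$ is the smallest extension of $k$ over which $G$ is of inner
type, and $Z$ is viewed as a $k$-variety. \qed
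\end{prop}

The next statement rests on Rost's work on special correspondences \cite{Ro}.

\begin{prop}[{\cite[Cor.~7.6]{GPS}}]\label{binary}
Let $X$ be a smooth projective irreducible variety that is not $2$-isotropic.
If $\M(X)$ has a summand that becomes $\ff(0)\oplus\ff(m)$ over $k(X)$, then
$m+1$ is a power of $2$. \qed
\end{prop}

We also need a standard specialization argument.

\begin{lem}\label{spec}
Let $Z$ be a flag variety, and let $W$ be a smooth projective geometrically
irreducible variety that is $2$-isotropic. A class in $\Ch(\overline Z)$ that is
rational over $k(W)$ is rational over $k$.
\end{lem}

\begin{proof}
Lift the class to $\gamma\in\Ch(W\times Z)$. As $\M(\overline Z)$ is a sum of
Tate motives, the image in $\Ch(\overline Z)$ of a zero-cycle under $\gamma_*$
depends only on its degree. So the generic point of $W$ and a closed point of
odd degree have the same image.
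\end{proof}

\section{Numerical cycles and descent of summands}\label{sec.descent}

This section puts known results into the form we need. We include the proofs,
which are short.

\begin{dfn}
Let $Z$ be a flag variety. Consider the subring of $\Ch(\overline Z)$ of classes
rational over $k(Z)$. We write $N(Z)$ for its quotient by the radical of the
pairing $(a,b)\mapsto\deg(ab)$, graded by codimension. The image of $\Ch(Z)$ in
$N(Z)$ is a subring, denoted by $R(Z)$.
\end{dfn}

The nonzero homogeneous elements of $N(Z)$ are represented by the cycles of the
first shell, in the terminology of \cite{Vi} and \cite[\S4]{GPS}.

Let $X$ and $Y$ be smooth, projective and geometrically irreducible, with
$Z\dom Y\dom X$. By Lemma~\ref{spec} we have
$N(Z)=N(Z_{k(X)})=N(Z_{k(Y)})$, and inside this ring
\begin{equation}\label{sandwich}
R(Z)\subseteq R(Z_{k(X)})\subseteq R(Z_{k(Y)}).
\end{equation}

\begin{ntt}\label{lengths}
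Suppose that $Z=X_S$ and $I(G_{k(Z)})=S$. Let $L$ be a maximal odd-degree
extension of $k(Z)$, so that $Z_L$ is the variety of minimal parabolic subgroups
of $G_L$. The relative Weyl group $W_S$ of $G_L$ has one Coxeter generator $s_i$
for each Galois orbit $i$ in $S$. Put
\[
\ell(s_i)=\dim X_S-\dim X_{S\setminus i},
\]
and extend $\ell$ additively along reduced words. Then $\ell(w)$ is the
dimension of the Bruhat cell of $w\in W_S$, see \cite{BT}.
\end{ntt}

\begin{lem}\label{degrees}
In this situation, $\dim N^j(Z)$ is at most the number of $w\in W_S$ with
$\ell(w)=j$.
\end{lem}

\begin{proof}
The motive $\M(Z_L)$ contains at least $\dim N^j(Z)$ copies of $\ff(j)$. By
\cite{CGM} or \cite{Br}, it is a sum of shifts of the motives of the components
of the fixed locus of a maximal split torus. The rational fixed points are
isolated and are indexed by $W_S$, and the point indexed by $w$ contributes
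$\ff(\ell(w))$. The other components have no $L$-point. By the choice of $L$
they are not $2$-isotropic, so they contribute no Tate summand.
\end{proof}

The following lemma is due to Karpenko, cf.~\cite[\S5]{Ka10c}.

\begin{lem}\label{dim}
Let $Z$ be a flag variety, and let $c$ be the largest degree in which $R(Z)$ is
nonzero. Then $\dim\U(Z)=\dim Z-c$, and $\U(Z)(c)$ is a summand of $\M(Z)$.
\end{lem}

\begin{proof}
Put $m=\dim\U(Z)$. Let $M$ be the indecomposable summand of $\M(Z)$ that
contains $\ff(\dim Z)$ over the algebraic closure, and write
$M\simeq\U(Z')(i)$ as in Proposition~\ref{upper}. The motive $M$ has a Tate
summand both over $k(Z)$ and over $k(Z')$, so $Z$ and $Z'$ are equivalent.
Therefore $M\simeq\U(Z)(i)$ and $i=\dim Z-m$. The composition
$\M(Z)\to\U(Z)(i)\to\ff(i)$ has a section over $k(Z)$, so it gives a nonzero
element of $R^i(Z)$. Thus $c\ge\dim Z-m$.

Conversely, choose $b\in\Ch^c(Z)$ and $a\in\Ch_c(Z_{k(Z)})$ with $\deg(ab)=1$.
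Let $\alpha\in\Ch(Z\times Z)$ restrict to $a$ at the generic point of the first
factor. The endomorphism $\alpha\cdot(1\times b)$ of $\M(Z)$ is the identity on
$\Ch_0(\overline Z)$. By \ref{KS}, it induces an automorphism of $\U(Z)$. On the
other hand, its image lies in $b\cdot\Ch(\overline Z)$, so it kills
$\Ch_j(\overline Z)$ for $j>\dim Z-c$. Hence $m\le\dim Z-c$.
\end{proof}

Next comes a form of the going-down theorem of Karpenko
\cite[Prop.~4.6]{Ka10a} and De Clercq \cite{DC13}.

\begin{prop}\label{down}
Let $Z$ and $X$ be flag varieties with $Z\dom X$. Put $E=k(X)$, and assume that
$R(Z_E)=R(Z)$. Let $M$ be a summand of $\M(X)$. If $\U(Z_E)(i)$ is a summand of
$M_E$, then $\U(Z)(i)$ is a summand of $M$.
\end{prop}

\begin{proof}
We begin with an observation. Given a cycle on $(Z\times X)_E$, restrict it to
the generic point of $Z$. The resulting class in $\Ch(\overline X)$ is rational
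over $k(Z)(X)$, hence over $k(Z)$ by Lemma~\ref{spec}. So it is also the
restriction of a cycle on $Z\times X$. Reading cycles as correspondences in
either direction, we obtain for every $j$:
\begin{enumerate}
\item[(a)] every morphism $\M(Z_E)(j)\to M_E$ agrees, on $\Ch_j$ over the
algebraic closure, with a morphism defined over $k$;
\item[(b)] every morphism $M_E\to\M(Z_E)(j)$ agrees, on $\Ch_{j+\dim Z}$ over
the algebraic closure, with a morphism defined over $k$.
\end{enumerate}

Put $P=\U(Z)(i)$, and view $P'=\U(Z_E)(i)$ as a summand of $P_E$. By
Lemma~\ref{dim}, the two upper motives have the same dimension $m=\dim Z-c$.
Moreover, $P$ is a summand both of $\M(Z)(i)$ and of $\M(Z)(i-c)$. Consequently
$\Ch_i(\overline P)$ and $\Ch_{i+m}(\overline P)$ are one-dimensional, and both
belong to $\overline{P'}$.

Choose $u\colon P'\to M_E$ and $v\colon M_E\to P'$ with $vu=1$. By (a), there is
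$f\colon P\to M$ that agrees with $u$ on $\Ch_i$. The endomorphism
$v\circ f_E|_{P'}$ is not nilpotent, hence invertible. After changing $v$, we
may assume that it is the identity. By (b) with $j=i-c$, there is
$g\colon M\to P$ that agrees with the new $v$ on $\Ch_{i+m}$. Now $gf$ is the
identity on $\Ch_{i+m}(\overline P)$, so it is an automorphism of $P$.
\end{proof}

\section{Cycles created by index reduction}\label{sec.cycles}

\begin{ntt}
In this section, $K/k$ is a field extension of degree $d\in\{1,2\}$, $D$ is a
central simple $K$-algebra of degree $4$, and
\[
Y=R_{K/k}\SB_2(D).
\]
A \emph{$D$-bundle of reduced rank $r$} on a $K$-variety is a vector bundle of
rank $4r$ with a right action of $D$. If $\cE$ and $\cE'$ have reduced ranks $r$
and $r'$, then $\Hom_D(\cE,\cE')$ is a vector bundle of rank $rr'$.

For $A$ Brauer-equivalent to $D$, the variety $\SB_r(A)$ carries a tautological
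$D$-bundle of reduced rank $r$. In particular, $Y_K$ carries a subbundle $\cS$
of reduced rank $2$ of the constant bundle $D$.
\end{ntt}

\begin{prop}\label{cycles}
Let $Z$ be a flag variety over $k$ such that $Z_K$ carries a $D$-bundle $\cE$ of
reduced rank $r\in\{1,2\}$. Then $Z\dom Y$, and the following hold.
\begin{enumerate}
\item\label{cycles.2} Suppose that $r=2$ and that $D$ is not split by $K(Z)$.
Then
\[
R(Z_{k(Y)})=R(Z)+R(Z)\,e\quad\text{for some }e\in N^{4d}(Z).
\]
\item\label{cycles.1} Suppose that $r=d=1$, and write
$\overline\cE=\cL^{\oplus4}$ for a line bundle $\cL$ on $\overline Z$. Then the
ring $R(Z_{k(Y)})$ is generated by $R(Z)$ and $c_1(\cL)^2$.
\end{enumerate}
\end{prop}

In the proof we discard cycles that come from an auxiliary variety without
points of odd degree. This device is also used in \cite{KZ} and
\cite[\S7]{LSZ}.

\begin{proof}
The index of $D$ over $K(Z)$ divides $r$, so $Y$ has a $k(Z)$-point. Let $\cH$
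be the direct image on $Z\times Y$ of the bundle $\Hom_D(\cS,\cE)$ on
$(Z\times Y)_K$. It has rank $2rd$.

\eqref{cycles.2} Put $T=\SB_1(D)$ if $d=1$, and
$T=R_{K/k}\SB_1(D)\sqcup\Spec K$ if $d=2$. Call a point of a $k$-scheme
\emph{negligible} if $T$ has a point over its residue field. Call a cycle
negligible if the generic points of its components are.

Let $z\in Z$ have residue field $\kappa$. We claim that $\Ch(Y_\kappa)$ is
spanned by $1$, the restriction of $c_{4d}(\cH)$, and negligible cycles.

If $z$ is negligible, then so is every point above it, and there is nothing to
prove. Otherwise $\kappa'=\kappa\otimes_kK$ is a field, $D_{\kappa'}$ has index
$2$, and the fiber $\cE_z$ is a simple $D_{\kappa'}$-module. Choose a surjection
of modules $D_{\kappa'}\to\cE_z$. Its kernel is a rational point $y_0$ of
$Y_\kappa$. Its restriction $\varphi\colon\cS\to\cE_z$ is a section of $\cH$ on
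$Y_\kappa$ whose zero scheme is $y_0$. Hence $c_{4d}(\cH)$ restricts to $[y_0]$.

The open subset of $Y_\kappa$ on which $\varphi$ is an isomorphism is an affine
space. Let $y\ne y_0$ be a point outside it. If $\kappa(y)\otimes_kK$ is not a
field, then $y$ is negligible. If it is a field, then the kernel of $\varphi$ at
$y$ has reduced rank $1$. So this field splits $D$, and again $y$ is negligible.
The claim now follows from the localization sequence.

Let $V\subseteq Z$ be the closure of $z$. The kernel of
$\Ch(V\times Y)\to\Ch(Y_\kappa)$ comes from proper closed subsets of $V$. So the
claim and induction on $\dim V$ give
\[
\Ch(Z\times Y)=\Ch(Z)\cdot1+\Ch(Z)\cdot c_{4d}(\cH)
+\{\text{negligible cycles}\}.
\]
The restriction $\Ch(Z\times Y)\to\Ch(Z_{k(Y)})$ is surjective and preserves
negligible cycles. Let $e$ be the image of $c_{4d}(\cH)$ in $N(Z)$.

It remains to see that negligible cycles on $Z_{k(Y)}$ vanish in $N(Z)$. Such a
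cycle is pushed forward from $(Z\times T)_{k(Y)}$, as one sees by taking the
closures of the graphs of rational maps to $T$. By hypothesis $T$ is not
$2$-isotropic over $k(Z)$. Since $Y$ has a $k(Z)$-point, it is not $2$-isotropic
over $k(Z)(Y)$ either. By the projection formula, a negligible cycle has even
intersection number with every cycle defined over $k(Z)(Y)$, as required.

\eqref{cycles.1} Here every residue field $\kappa$ of $Z$ splits $D$. Thus
$Y_\kappa$ is the Grassmannian $\Gr(2,4)$, and $\cH$ restricts to the dual of
its tautological bundle, whose Chern classes generate $\Ch(Y_\kappa)$. The same
induction shows that the ring $\Ch(Z\times Y)$ is generated by $\Ch(Z)$,
$c_1(\cH)$ and $c_2(\cH)$. On a geometric fiber of the projection to $Y$, the
bundle $\cH$ becomes $\cL\oplus\cL$. Its total Chern class is $1+c_1(\cL)^2$
modulo $2$.
\end{proof}

\section{Applications to isotropy: type $\E_7$}\label{sec.E7}

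Let $G$ be a group of type $\E_7$, which we may take to be adjoint. Its Tits
algebra $A$ has exponent dividing $2$ and index dividing $8$ \cite{Ti71}. In the
Dynkin diagram, the vertices $1,3,4,5,6,7$ form a chain, and $2$ is joined
to~$4$.

The possible Tits $2$-indexes and the corresponding indexes of $A$ are recalled
in Table~\ref{tab}, see \cite{Ti66} and \cite{DG}. The last column contains the
numbers $\ell(s_i)$ of \ref{lengths}. Each is a difference between numbers of
positive roots. For instance, when $S=\{1,6\}$ we compare $\D_5\times\A_1$ and
$\D_6$ with $\D_4\times\A_1$, and obtain $21-13=8$ and $30-13=17$. Note that
every $2$-index other than $\emptyset$ and $\{1\}$ contains the vertex $6$.

\begin{table}[hbt]
\begin{tabular}{c|c|c|c}
$S$ & anisotropic kernel & $\ind A$ & $\ell(s_i)$ for $i\in S$\\ \hline
$\emptyset$ & $\E_7$ & divides $8$ & \\
$\{1\}$ & $\D_6$ & divides $4$ & $33$\\
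$\{6\}$ & $\D_5\times\A_1$ & $2$ & $42$\\
$\{1,6\}$ & $\D_4\times\A_1$ & $2$ & $8,\ 17$\\
$\{1,3,4,6\}$ & $\A_1\times\A_1\times\A_1$ & $2$ & $1,\ 1,\ 4,\ 4$\\
$\{1,6,7\}$ & $\D_4$ & $1$ & $8,\ 8,\ 1$\\
$\Delta$ & trivial & $1$ & $1,\ldots,1$
\end{tabular}
\medskip
\caption{Tits $2$-indexes of type $\E_7$}\label{tab}
\end{table}

\subsection*{Cycles}
In the next two propositions we assume that $A$ has index $4$. We write $D$ for
the underlying division algebra and put $Y=\SB_2(D)$.

\begin{prop}\label{nonew}
Let $Z=X_S$, where $6\in S$ and $I(G_{k(Z)})=S$. Then $Z\dom Y$ and
$R(Z_{k(Y)})=R(Z)$.
\end{prop}

\begin{proof}
Consider the $56$-dimensional representation, with highest weight $\omega_7$.
The standard parabolic subgroup of type $7$ stabilizes the highest weight line.
The one of type $6$ stabilizes the plane with weights $\omega_7$ and
$\omega_7-\alpha_7$. Twisting gives morphisms
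\[
X_7\to\SB_1(A)\quad\text{and}\quad X_6\to\SB_2(A).
\]

If $7\notin S$, then $A$ is not split by $k(Z)$, and
Proposition~\ref{cycles}\eqref{cycles.2} applies. It then suffices to prove that
$R^4(Z)=N^4(Z)$. If $7\in S$, then Proposition~\ref{cycles}\eqref{cycles.1}
applies with $c_1(\cL)=\pm\omega_7$, and it suffices to prove that
$\omega_7^2\in R(Z)$.

Lemma~\ref{degrees} and Table~\ref{tab} give $N^4(Z)=0$ for $S=\{6\}$ and for
$S=\{1,6\}$. They also give $N^2(Z)=0$ for $S=\{1,6,7\}$. Two cases remain.

\smallskip\noindent
\emph{The case $S=\Delta$.} Identify $\CH^1(\overline Z)$ with the weight
lattice. The elements of the root lattice are rational over $k$. Among them are
\[
\omega_1,\quad\omega_3,\quad\omega_4,\quad\omega_6,\quad
\omega_2+\omega_5,\quad\omega_5+\omega_7.
\]
Consider the quadratic form $\sum_i\omega_i^2-\sum\omega_i\omega_j$, where the
second sum runs over the edges of the Dynkin diagram. It is invariant under the
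Weyl group, so it vanishes in the torsion-free group $\CH^2(\overline Z)$.
Modulo $2$, this relation reads
\begin{align*}
\omega_7^2={}&(\omega_2+\omega_5)^2+\omega_4(\omega_2+\omega_5)
+\omega_6(\omega_5+\omega_7)\\
&+\omega_1^2+\omega_3^2+\omega_4^2+\omega_6^2
+\omega_1\omega_3+\omega_3\omega_4.
\end{align*}
The right side is rational over $k$.

\smallskip\noindent
\emph{The case $S=\{1,3,4,6\}$.} The generators $s_1$ and $s_3$ span a Weyl
group of type $\A_2$, on which $\ell\le3$. So $s_4$ and $s_6$ are the only
elements of $W_S$ with $\ell=4$, and $\dim N^4(Z)\le2$.

For $i\in\{4,6\}$, let $\mathcal T_i$ be the relative tangent bundle of the
projection $Z\to X_{S\setminus i}$. It has rank $4$ and is defined over $k$. Let
$V_i\subset Z_{k(Z)}$ be the fiber of this projection through a rational point.
Over the algebraic closure, $V_4$ and $V_6$ are Grassmannians $\Gr(2,4)$. They
are homogeneous under the subgroups of type $\A_3$ with vertices $\{2,4,5\}$ and
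$\{5,6,7\}$ respectively.

The degree of $c_4(\mathcal T_i)$ on $V_i$ is the Euler characteristic of
$\Gr(2,4)$, which is $6$. Up to a common sign, the weights of $\mathcal T_6$ are
\[
\alpha_6,\quad\alpha_5+\alpha_6,\quad\alpha_6+\alpha_7,\quad
\alpha_5+\alpha_6+\alpha_7.
\]
On the subgroup with vertices $\{2,4,5\}$, the root $\alpha_7$ restricts to
zero, and $\alpha_6$ restricts to the negative of the fundamental weight of the
end vertex $5$. Hence $\mathcal T_6$ has on $\overline{V_4}$ the same weights as
$\cF\oplus\cF$, where $\cF$ is one of the two tautological bundles of rank $2$
or its dual. So $c_4(\mathcal T_6)$ has degree $\deg c_2(\cF)^2=1$ on $V_4$.

In the same way, the weights of $\mathcal T_4$ are
\[
\alpha_4,\quad\alpha_4+\alpha_5,\quad\alpha_2+\alpha_4,\quad
\alpha_2+\alpha_4+\alpha_5,
\]
and $c_4(\mathcal T_4)$ has degree $1$ on $V_6$. The intersection matrix
$\left(\begin{smallmatrix}6&1\\1&6\end{smallmatrix}\right)$ is invertible modulo
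$2$. Therefore $c_4(\mathcal T_4)$ and $c_4(\mathcal T_6)$ form a basis of
$N^4(Z)$, and both lie in $R(Z)$.
\end{proof}

\subsection*{Tits indexes}

\begin{prop}\label{index4}
If $A$ has index $4$, then $I(G_{k(Y)})=I(G)$.
\end{prop}

\begin{proof}
Put $S_0=I(G_{k(Y)})$. Suppose first that $6\in S_0$. Then $Z=X_{S_0}$ is
equivalent to $Y$, so $I(G_{k(Z)})=S_0$. The class of a point lies in
$R(Z_{k(Y)})$, hence in $R(Z)$ by Proposition~\ref{nonew}. Thus $Z$ is
$2$-isotropic,  which is impossible for $A$ of index $4$.

It follows that $I(G)\subseteq S_0\subseteq\{1\}$. Put $X=X_1$, a variety of
dimension $33$, and $E=k(X)$. We assume that $Y\dom X$ and that $X$ is not
$2$-isotropic, and we derive a contradiction.

As $Y\dom X$, we have $I(G_E)\subseteq S_0$, so $I(G_E)=\{1\}$. By
Lemma~\ref{degrees}, the ring $N(X)$ is concentrated in degrees $0$ and $33$. In
particular, the only Tate summands of $\M(X_E)$ are $\ff(0)$ and $\ff(33)$, each
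occurring once. Since $X$ is not $2$-isotropic, $R^{33}(X)=0$, and
Lemma~\ref{dim} gives $\dim\U(X)=33$.

We claim that $\U(X)_E$ is a sum of Tate motives. If not, then by
Proposition~\ref{upper} it has a summand $\U(Z_E)(i)$, where $Z=X_S$ is not
$2$-isotropic over $E$. We may add the vertex $1$ to $S$ and then replace $S$ by
$I(G_{k(Z)})$, because neither step changes the equivalence class of $Z_E$. Now
$S$ is a $2$-index that strictly contains $\{1\}$, so $6\in S$.

Proposition~\ref{nonew} shows that $Z\dom Y\dom X$ and that the outer terms of
\eqref{sandwich} are equal. Hence $R(Z_E)=R(Z)$. By Proposition~\ref{down},
$\U(Z)(i)$ is a summand of the indecomposable motive $\U(X)$, so the two are
isomorphic. But $\U(X)$ has a Tate summand over $E$, whereas $\U(Z)$ has none.
This proves the claim.

We conclude that $\U(X)_E\simeq\ff(0)\oplus\ff(33)$. As $34$ is not a power of
$2$, this contradicts Proposition~\ref{binary}.
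\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.E7}]
If $\ind A\le2$, then $\SB_2(A)$ has a rational point and the statement is
clear. If $\ind A=4$, then $\SB_2(A)$ is equivalent to $Y$, and we apply
Proposition~\ref{index4}.

Let $\ind A=8$, so that $I(G)=\emptyset$. Let $D$ be the underlying division
algebra, and put $W=\SB_4(D)$ and $L=k(W)$. Then $\ind A_L=4$ by \cite{Bl}, so
$I(G_L)\subseteq\{1\}$.

Suppose that $I(G_L)=\{1\}$. Table~\ref{tab} gives $X_1\dom W$, so $X_1$ is
equivalent to $W$ and $I(G_{k(X_1)})=\{1\}$. As in the previous proof,
$\dim\U(X_1)=33$. This is absurd, because $\U(X_1)\simeq\U(W)$ and $\dim W=16$.

Hence $I(G_L)=\emptyset$. By the case of index $4$, the $2$-index of $G$ is
still empty over $L(\SB_2(A))$, and therefore over the subfield $k(\SB_2(A))$.
\end{proof}

\begin{cor}
Let $G$ and $G'$ be groups of type $\E_7$ with the same Tits algebra $A$. If
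they become isomorphic over $k(\SB_2(A))$, then for every $S$ their flag
varieties of type $S$ have isomorphic Chow motives over $k$ with coefficients
in $\ff$.
\end{cor}

\begin{proof}
Theorem~\ref{main.E7}, applied over an arbitrary extension $L$ of $k$, gives
$I(G_L)=I(G'_L)$. By De Clercq's criterion \cite{DC17}, equality of the Tits
$2$-indexes over all field extensions implies the asserted isomorphisms.
\end{proof}

\begin{rem}
The real example in the introduction has Tits algebra of index $2$. We do not
know whether, for $\ind A\ge4$, Theorem~\ref{main.E7} remains true with
$\SB_1(A)$ in place of $\SB_2(A)$.
\end{rem}

\section{Applications to isotropy: the other exceptional types}

\subsection*{Type $\D_4$}
Let $(B,\sigma)$ be an algebra of degree $8$ with orthogonal involution. Let $C$
be its Clifford algebra, whose center is a quadratic \'etale algebra $K$. The
group $G=\mathrm{PGO}^+(B,\sigma)$ is isotropic exactly when $\sigma$ is.
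Karpenko's theorem \cite{Ka13a}, together with Springer's theorem on quadratic
forms, gives:
\begin{equation}\label{karp}
\text{if $G$ is $2$-isotropic over $k(\SB_1(B))$, then it is $2$-isotropic over
$k$.}
\end{equation}
Since $\SB_1(B)\dom\SB_2(B)$, the same holds with $\SB_2(B)$ in place of
$\SB_1(B)$.

\begin{prop}\label{D4}
If $G$ is $2$-isotropic over the function field of
$\SB_2(B)\times R_{K/k}\SB_2(C)$, then it is $2$-isotropic over $k$.
\end{prop}

\begin{proof}
Suppose first that $K=k\times k$, so that $C=C_+\times C_-$. By triality
\cite[\S42]{KMRT}, the group $G$ is also defined by an orthogonal involution on
$C_+$ and by one on $C_-$. Three applications of \eqref{karp} prove the
statement.

Now let $K$ be a field, and assume that $G$ is a counterexample. By
\eqref{karp}, it remains one over $k(\SB_1(B))$. So we may assume that $\sigma$
is adjoint to an anisotropic quadratic form $q$ of dimension $8$, and that its
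quadric $X$ satisfies $R_{K/k}\SB_2(C)\dom X$.

By the split case applied over $K$, the form $q_K$ is isotropic. Thus $q_K$ is
the sum of a hyperbolic plane and an Albert form $a$, whose Clifford invariant
is the class of $C$. If $\ind C\le2$, then $R_{K/k}\SB_2(C)$ has a rational
point and $q$ is isotropic, a contradiction. So $C$ is Brauer-equivalent to a
division algebra $D$ of degree $4$, and $a$ is anisotropic with quadric
$\SB_2(D)$. Put $Y=R_{K/k}\SB_2(D)$; then $Y\dom X$.

Let $E=k(X)$. Write $q_E$ as the sum of a hyperbolic plane and a form $q'$ of
dimension $6$, with quadric $X'$. Rost's decomposition of an isotropic quadric
\cite[\S70]{EKM} is
\begin{equation}\label{rost}
\M(X_E)\simeq\ff(0)\oplus\M(X')(1)\oplus\ff(6).
\end{equation}
The field $EK$ is purely transcendental over $K$, so $D_{EK}$ is a division
algebra, and $X'_{EK}\simeq\SB_2(D_{EK})$. The motive of this variety is
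indecomposable \cite[Th.~4.2]{Ka13b}. Hence so is $\M(X')$.

Let $Z=X_{\{1,2\}}$ be the variety of flags consisting of a line in a totally
isotropic plane of $q$. Over $E$ it is equivalent to $X'$, so
$\U(Z_E)\simeq\M(X')$. The stabilizer of an isotropic plane preserves a plane in
each half-spin representation. This gives a morphism $Z_K\to\SB_2(C)$, and so a
$D$-bundle of reduced rank $2$ on $Z_K$. Moreover, $Z_K$ is equivalent to
$\SB_2(D)$, so $D$ has index $2$ over $K(Z)$. In particular, $q$ has Witt index
exactly $2$ over $k(Z)$, and $I(G_{k(Z)})=\{1,2\}$.

The relative Weyl group is dihedral of order $8$, with $\ell(s_1)=1$ and
$\ell(s_2)=4$. The values of $\ell$ on it are
\[
0,\ 1,\ 4,\ 5,\ 5,\ 6,\ 9,\ 10.
\]
Therefore $N^8(Z)=0$ by Lemma~\ref{degrees}. Proposition
\ref{cycles}\eqref{cycles.2}, with $d=2$, yields $R(Z_{k(Y)})=R(Z)$. By
\eqref{sandwich}, also $R(Z_E)=R(Z)$.

Lemma~\ref{dim} and Proposition~\ref{down} now show that $\dim\U(Z)=4$ and that
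$\U(Z)(1)$ is a summand of $\M(X)$. Over $E$, this summand contains $\M(X')(1)$
and contains neither $\ff(0)$ nor $\ff(6)$. By \eqref{rost}, its complement
becomes $\ff(0)\oplus\ff(6)$ over $E$. This contradicts
Proposition~\ref{binary}.
\end{proof}

\subsection*{All exceptional types}

\begin{proof}[Proof of Theorem~\ref{main.all}]
We may replace $k$ by a finite extension of degree prime to $p$: the hypothesis
is preserved, and the conclusion is unchanged. For type $\E_7$, the statement is
part of Theorem~\ref{main.E7}.

Let $G$ be trialitarian. After extending scalars to the cubic field $K$, the
adjoint group of $G$ has the form $\mathrm{PGO}^+(B,\sigma)$, and $A$ becomes
the product of $B$ and its Clifford algebra \cite[\S\S43--44]{KMRT}. So
Proposition~\ref{D4} applies.

Let $G$ be of type $\E_6$. After an extension of degree at most $2$, it is of
inner type, with a Tits algebra $A_0$ over $k$. The variety in the theorem is
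then $\SB_3(A_0)$ or $\SB_3(A_0)\times\SB_3(A_0^{\mathrm{op}})$. In both cases
it has a point over $L=k(\SB_1(A_0))$, so $G_L$ is $3$-isotropic.

Since $A_0$ is split over $L$, the list of Tits $3$-indexes \cite{DG} shows that
$G_L$ splits over an extension of degree prime to $3$. Such a group is isotropic
\cite[Lemma~10.1]{GPS}, and isotropy over $k(\SB_1(A_0))$ forces $\ind A_0\le3$
\cite[Cor.~10.5]{GPS}. The variety in the theorem therefore has a $k$-point, and
$G$ is $3$-isotropic by specialization.
\end{proof}

\end{document}
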